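\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\op}[1]{\mathsf{#1}}

\title{Sharp Size Bounds and Faster Navigation\\ for Top Tree Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case size of top tree compression, including the leading constant and the second-order term. For a fixed alphabet of size $\sigma$ and $\lambda=\log_{4\sigma}n$, the smallest top DAG of an $n$-node tree has, in the worst case,
\[
\frac{4n}{\lambda+\sqrt{\lambda\log_{4\sigma}\lambda}+O(\sqrt\lambda)}
\]
nodes. Only the order of magnitude was known. The result extends to growing alphabets, and the upper bound is attained in linear time by a top DAG of logarithmic height. We also give a time--space trade-off for navigation in any top DAG. It is optimal for all but very small top DAGs and nearly linear space.
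\end{abstract}

\section{Introduction}

Let $T$ be a rooted ordered tree whose $n$ nodes carry labels from an alphabet of size $\sigma$. Top tree compression, due to Bille, G{\o}rtz, Landau, and Weimann~\cite{BGLW}, assembles $T$ from its edges by repeatedly merging connected pieces called clusters. The merges form a binary \emph{top tree}, and sharing its identical subtrees gives a \emph{top DAG}. There are two basic questions about this representation.
\begin{description}
\item[Size.] How many nodes does a top DAG need in the worst case?
\item[Navigation.] How fast can queries about $T$ be answered in space close to the size of a top DAG?
\end{description}
In this paper we answer the first question up to third-order terms. For the second we give a trade-off that matches a cell-probe lower bound for almost all parameters.

\subsection{Previous Work}

\paragraph{Top DAG compression.}
The main bound of~\cite{BGLW} is $O(n/\log_\sigma^{0.19}n)$. H\"ubschle-Schneider and Raman~\cite{HR} improved the analysis of the same algorithm to $O(n\log\log_\sigma n/\log_\sigma n)$, and Dudek and Gawrychowski~\cite{DG} showed that this analysis is tight. Different algorithms by Lohrey, Reh, and Sieber~\cite{LRS} and by Dudek and Gawrychowski~\cite{DG} achieve $O(n/\log_\sigma n)$, which is within a constant factor of the counting bound. Ganardi, Je\.z, and Lohrey~\cite{GJL} showed how to balance any top DAG. In particular, they obtain in linear time a top DAG of height $O(\log n)$ that is at most a constant factor larger than the minimal DAG of $T$.

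\paragraph{Word chains.}
Much sharper bounds are known for strings. Over a fixed alphabet, the worst-case number of concatenations needed to build a string of length $n$~\cite{BB} is
$\frac{n}{\log_\sigma n}\bigl(1+(2+o(1))\frac{\log\log n}{\log n}\bigr)$, by a result of Kochergin and Kochergin~\cite{KK}. We will see that top DAGs behave differently in both terms.

\paragraph{Navigation.}
Top DAGs~\cite{BGLW} and grammar-compressed parenthesis strings~\cite{BLRSSW} support tree queries in linear space and $O(\log n)$ time. For random access to grammar-compressed strings, Duyster and Kociumaka~\cite{DK} recently found a time--space trade-off that is optimal for almost all parameters. They also support rank and select. We know of no such trade-off for queries like level ancestor, which search for a value of a non-monotone prefix sum.

\subsection{Our Results}

Let $M(n,\sigma)$ be the least number such that every tree with $n$ nodes and labels from $\{1,\dots,\sigma\}$ has a top DAG with at most that many nodes. As in~\cite{LRS,GJL}, the top DAG may come from any top tree. Throughout, $n\ge2$, $1\le\sigma\le n$, and
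\[
B=4\sigma,\qquad \lambda=\log_B n,\qquad \mu=\max\{1,\lambda/\ln B\},\qquad \Delta=\sqrt{\mu\ln\mu}.
\]
We use a word RAM with $\Theta(\log n)$-bit words and measure space in words.

\begin{theorem}\label{thm:size}
With an absolute constant in the two-sided error term,
\[
\frac{4n}{M(n,\sigma)}=\lambda+\Delta+O(\sqrt\mu).
\]
Moreover, given $T$, we can build in $O(n)$ time a top DAG of height $O(\log n)$ whose number of nodes $g$ satisfies $4n/g\ge\lambda+\Delta-O(\sqrt\mu)$.
\end{theorem}

For fixed $\sigma$ this is the formula in the abstract. For every $\sigma=n^{o(1)}$ it gives
\[
M(n,\sigma)=(4+o(1))\,n/\log_{4\sigma}n .
\]
A labeled tree carries about $n/\lambda$ words of $\log n$ bits, so the worst trees need four top DAG nodes per word of information. By also running the algorithm of~\cite{GJL} and keeping the smaller output, we can stay within a constant factor of the minimal DAG at the same time.

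For polynomially large alphabets $\lambda$ is bounded, and the error term hides the leading constant. We determine that constant separately.

\begin{theorem}\label{thm:poly}
Fix $0<\alpha\le1$ and let $j=\lceil1/\alpha\rceil$. Then
\[
\lim_{n\to\infty}\frac{M(n,\lceil n^\alpha\rceil)}{n}=
\begin{cases}
2&\text{if } j\le2,\\
5/6&\text{if } j=4,\\
4/(j+1)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

Our construction follows the plan of~\cite{GHJLN,LRS}: cut $T$ into clusters that have few possible types, and pay one node for each cluster. The constant $4$ comes from a tight partition lemma. The term $\Delta$ comes from clusters that are slightly too large. Such a cluster either has a large subtree that can be cut off, or is made of small subtrees and therefore has low entropy. The two savings balance at $\Delta$. The lower bound realizes this balance with an erasure code on forests.

Our last result concerns the ten queries of~\cite{BGLW}, which we recall in Section~\ref{sec:nav}.

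\begin{theorem}\label{thm:nav}
Let $T$ have a top DAG, of any height, with at most $g$ nodes. For $\tau\ge2$ put
\[
t=\log_\tau\Bigl(\tau+\frac{n}{g\log n}\Bigr),\qquad
t_\sigma=\log_\tau\Bigl(\tau+\frac{n}{g\log_{2\sigma}n}\Bigr).
\]
In $O(g\tau)$ space we can answer $\op{Depth}$, $\op{Height}$, $\op{Size}$, $\op{Parent}$, $\op{Firstchild}$, $\op{NextSibling}$, $\op{LevelAncestor}$, and $\op{NCA}$ in $O(t)$ time, answer $\op{Access}$ in $O(t_\sigma)$ time, and $\op{Decompress}$ a subtree $T'$ in $O(t_\sigma+|T'|)$ time. If $\log^{2+\varepsilon}n\le g\le n$ and $\tau\ge\log^\varepsilon n$ for a constant $\varepsilon>0$, then the time for each of the first nine queries is worst-case optimal for this space.
\end{theorem}

For example, the time $t$ is $O(\log(2+n/(g\log n)))$ in linear space, $O(\log n/\log\log n)$ in space $O(g\log^\varepsilon n)$, and constant in space $O(gn^\varepsilon)$. The bound for $\op{Access}$ and the lower bounds follow from~\cite{DK} by simple reductions. Our contribution is to attain these bounds for the structural queries.

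\section{Top Trees and Top DAGs}

We first recall the definitions of~\cite{BGLW}, which adapt the top trees of~\cite{AHLT}, and then give our construction.

\subsection{Clusters}

Write $T(v)$ for the subtree rooted at $v$, $F(v)$ for the set of proper descendants of $v$, and $m(v)=|F(v)|$ for the number of edges of $T(v)$. A \emph{cluster} with \emph{top boundary} $v$ consists of $v$ and the subtrees of a nonempty range of consecutive children of $v$, from which $F(u)$ may have been removed for one non-leaf node $u\ne v$. This node $u$ is the \emph{bottom boundary}. A cluster without a bottom boundary is \emph{complete}.

The \emph{size} of a cluster is its number of edges. Its \emph{type} is its isomorphism class as a labeled ordered tree with the bottom boundary marked. The number of labeled trees with $e$ edges and one marked node is
\begin{equation}\label{eq:marked}
\tbinom{2e}{e}\sigma^{e+1}\le\sigma B^e .
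\end{equation}
Marking the root of a complete cluster, we see that there are at most $B^{k+1}$ types of size at most $k$.

\subsection{Top Trees}

Two edge-disjoint clusters with exactly one common node can be \emph{merged} if their union is a cluster. In a \emph{horizontal} merge the common node is the top boundary of both. In a \emph{vertical} merge it is the bottom boundary of one and the top boundary of the other. Recording also which of the two clusters have a bottom boundary gives five kinds of merges.

A \emph{top tree} is an ordered binary tree of merges that builds $T$ from its edges. Each leaf is labeled by the two labels of its edge, and each internal node by its kind of merge. Its \emph{top DAG} has one node for each distinct rooted subtree of the top tree, and can be computed in linear time~\cite{DST}. Two clusters of a top tree that share an edge are nested. Also, by induction, the subtree at an internal node of a top tree determines the type of its cluster.

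\subsection{Partitioning the Tree}

Partitions of trees into $O(n/k)$ clusters of size at most $k$ go back to Frederickson~\cite{Fred}. The one in~\cite{LRS} has about $16n/k$ clusters at most. We need the best constant, together with a refinement that allows slightly larger clusters at a higher price.

\begin{lemma}\label{lem:partition}
Let $k$ and $d\ge0$ be integers such that either $k\ge11d+4$, or $d=0$ and $k\in\{2,3\}$. Let $K=k+d+3$, except that $K=24/5$ if $k=2$. Consider two kinds of \emph{pieces}:
\begin{itemize}
\item clusters of size at most $k$, at cost $1$;
\item complete clusters of size at most $k+d+1$, at cost $2$.
\end{itemize}
If $n>k$, the edges of $T$ can be partitioned in $O(n)$ time into pieces of total cost at most $4n/K$.
\end{lemma}

\begin{proof}
Put $S=2K-8$ and $\delta=4k+8-3K$. Thus $S=\delta=8/5$ if $k=2$, and otherwise $S=2k+2d-2$ and $\delta=k-1-3d$. In all cases,
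\[
k+2\le K\le k+d+3,\qquad 4d\le\delta\le S,\qquad 16d\le S,\qquad 4k-K=S+\delta .
\]
Call a node $v$ \emph{heavy} if $m(v)\ge k$, and \emph{light} otherwise. We process the heavy nodes bottom-up. For each heavy $v$ we choose a non-leaf node $u(v)$ of $T(v)$ and a partition of $T(u(v))$ into pieces, whose cost we call $c(v)$. The other $s(v)=m(v)-m(u(v))$ edges of $T(v)$ are \emph{pending}. The \emph{balance} of $v$ is $\beta(v)=4m(v)-Kc(v)$. We maintain three invariants:
\begin{center}
(i) $s(v)<k$;\qquad (ii) $\beta(v)\ge S-\delta+4s(v)$;\qquad (iii) $\beta(v)\ge S$ or $c(v)=2$.
\end{center}
It is enough to obtain (ii) and (iii) with $s(v)\le k$. Indeed, if $s(v)=k$, we make the pending edges a piece. Then $s(v)=0$ and $\beta(v)\ge S-\delta+4k-K=2S$.

\paragraph{Bins.}
Each child $y$ of $v$ gives an \emph{item}. It consists of the edge $(v,y)$ together with $T(y)$ if $y$ is light, or together with the pending edges of $y$ if $y$ is heavy. Items have between $1$ and $k$ edges. We pack them into \emph{bins} from left to right, opening a new bin only when the current one would otherwise get more than $k$ edges or two heavy children. A bin is \emph{heavy} if it contains a heavy child, and \emph{light} otherwise. Every bin is a cluster. Two consecutive bins are both heavy or together have at least $k+1$ edges.

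To \emph{seal} a bin is to make it a piece of cost $1$, with one exception. Suppose that the bin has a heavy child $y$ with $c(y)=2$, and that its union with $T(u(y))$ has at most $k+d+1$ edges. Then we discard the pieces of $T(u(y))$ and make this union a single piece of cost $2$.

The \emph{gain} of a bin is four times the number of edges in or below it, minus $K$ times the cost of the pieces covering these edges after sealing. If we seal all bins, then $u(v)=v$, $s(v)=0$, and $\beta(v)$ is the sum of the gains.

A light bin with $z$ edges has gain $4z-K\ge-S/2$. For a heavy bin with $z$ edges and heavy child $y$, we claim that
\begin{equation}\label{eq:gain}
\text{gain}\ \ge\ \max\{S-\delta+4z-K,\ S/2\}.
\end{equation}
The gain is at least $\beta(y)+4(z-s(y))-K$. By (ii) this proves the first bound. Since $z>s(y)$, it also proves the second bound when $\beta(y)\ge S$. Otherwise $c(y)=2$ by (iii). If the exception applies, the gain is at least $4(k+1)-2K=\delta+S/2$. If it does not, there are at least $k+d+2\ge K-1$ edges in or below the bin, so the gain is at least $4(K-1)-3K=S/2$. This proves~\eqref{eq:gain}.

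Consequently, the total gain of two consecutive bins is at least
\begin{itemize}
\item $S$, if both are heavy;
\item $S-\delta+4(k+1)-2K=3S/2$, if exactly one is heavy;
\item $4(k+1)-2K\ge S-4d\ge0$, if both are light.
\end{itemize}
We now distinguish cases by the number of bins.

\paragraph{Case 1: one bin.}
If it has a heavy child $y$, we set $u(v)=u(y)$ and keep the same pieces. Then $s(v)\le k$, and the balance grows by $4$ for each new pending edge, so (ii) and (iii) persist. If the bin is light, then $m(v)=k$, and sealing it gives $\beta(v)=4k-K\ge S$.

\paragraph{Case 2: two bins.}
We seal both. Either $\beta(v)\ge S$, or both bins are light, in which case $c(v)=2$ and $\beta(v)\ge S-4d\ge S-\delta$.

\paragraph{Case 3: at least four bins.}
We seal all of them and group them into consecutive pairs, with at most one bin left over. This gives $\beta(v)\ge2(S-4d)-S/2\ge S$.

\paragraph{Case 4: three bins, not all light.}
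We seal all of them. If an outer bin is heavy, then $\beta(v)\ge S/2+(S-4d)\ge S$. Otherwise only the middle bin is heavy. The three bins have at least $k+2$ edges, so~\eqref{eq:gain} gives $\beta(v)\ge S-\delta+4(k+2)-3K=S$.

\paragraph{Case 5: three light bins.}
Let $m=m(v)\ge k+2$. If $4m-3K\ge S$, we seal all bins. This always happens when $k=2$. In the remaining case $K=k+d+3$ and $4m\le5K-9$.

Let $y$ be the child whose item opens the second bin. The items up to and including this one have at least $k+1$ edges, and so do the items from this one onwards. Hence $m+m(y)+1\ge2k+2$. We set $u(v)=y$ and make $T(y)$ one piece of cost $1$. If $k\ge11d+4$, then
\begin{align*}
4m(y)&\ge8k+4-(5K-9)=3k-5d-2\ge2k+6d+2,\\
s(v)&=m-m(y)\le2m-2k-1\le(k+5d+4)/2\le k .
\end{align*}
If $k=3$, then $m=5$ and $m(y)\ge2$, so again $4m(y)\ge2k+6d+2$ and $s(v)\le k$. In particular $y$ is not a leaf. Now $\beta(v)-4s(v)=4m(y)-K\ge k+5d-1=S-\delta$, which is (ii). Also $\beta(v)=4m-K\ge S$, which is (iii).

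\paragraph{The root.}
The root $r$ is heavy, and (ii) gives $Kc(r)\le4(n-1)-(S-\delta)-4s(r)$. If $s(r)=0$ we are done. Otherwise we make the pending edges one more piece. Since $K\ge k+2$ we have $S-\delta\ge K-8$, so $K(c(r)+1)\le4n$. The algorithm spends constant time per item and per discarded piece, so it runs in linear time.
\end{proof}

\subsection{Constructing the Top Tree}

\begin{lemma}\label{lem:build}
Suppose that the edges of $T$ are partitioned into $p$ clusters of size at most $2k$, and that those of size greater than $k$ have at most $R$ types. Then in $O(n)$ time we can build a top DAG of height $O(k+\log n)$ with at most $p+B^{k+1}+4kR$ nodes.
\end{lemma}

\begin{proof}
Decompose each part recursively. If the top boundary has several children in the current cluster, split off the branch of the first child. Otherwise split off the top edge. This takes linear time once the path to each bottom boundary is marked. The subtree built for a cluster depends only on its type, and its height is less than the size of the cluster. So parts of size at most $k$ contribute at most $B^{k+1}$ distinct subtrees, and the other parts contribute at most $4kR$.

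Let $v$ be the top boundary of a part, and not the root of $T$. The part containing the edge above $v$ misses a child edge of $v$, so $v$ is its bottom boundary. We may therefore replace each part by an edge from its top boundary to its bottom boundary, or to a new leaf if it is complete. This gives an ordered tree with $p$ edges, whose clusters and merges correspond to clusters and merges of $T$. The linear-time algorithm of~\cite{BGLW} builds a top tree of height $O(\log n)$ for it, which adds $p-1$ nodes above the parts.
\end{proof}

\section{Compression Analysis}

The number of labeled trees with $j$ nodes is $\rho_jB^j$, where $\rho_j=\frac1j\binom{2j-2}{j-1}4^{-j}$. We use the standard estimates
\begin{equation}\label{eq:catalan}
\sum_{j\ge1}\rho_j=\tfrac12,\qquad \tfrac18\,j^{-3/2}\le\rho_j\le\tfrac14\,j^{-3/2}.
\end{equation}
Since $\lambda\le\mu\ln B$, we also have $\log_B\lambda\le1+\ln\mu$. In the next two subsections, $o(\cdot)$ refers to $\mu\to\infty$ and is uniform in $\sigma$. In that limit $\mu=\lambda/\ln B\le\lambda$.

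\subsection{Worst-case Upper Bound}

We first show that forests of small trees are rare.

\begin{lemma}\label{lem:forests}
At most $B^y(1+\sqrt h)^{-y/h}$ labeled ordered forests have $y$ nodes and no tree with more than $h$ nodes.
\end{lemma}

\begin{proof}
Let $x=(1+\sqrt h)^{1/h}$. By convexity, $x^j\le1+j/\sqrt h$ for $0\le j\le h$. Hence~\eqref{eq:catalan} gives
\[
\sum_{j\le h}\rho_jx^j\le\frac12+\frac1{4\sqrt h}\sum_{j\le h}j^{-1/2}\le1 .
\]
The number $a_y$ of forests satisfies $a_0=1$ and $a_y=\sum_{j\le\min\{h,y\}}\rho_jB^ja_{y-j}$. Induction gives $a_y\le B^yx^{-y}$.
\end{proof}

Next we show that a piece of cost $2$ can be replaced by two clusters from a small dictionary.

\begin{lemma}\label{lem:split}
Let $0\le d<k$, and suppose that for all integers $1\le h\le k+1$,
\begin{equation}\label{eq:phi}
d\ \le\ \varphi(h):=h+\frac{k+1-h}{h}\log_B(1+\sqrt h).
\end{equation}
There is a set of $O(k^4B^{k+3})$ types with the following property. Every complete cluster $X$ of size at most $k+d+1$ can be partitioned, in linear time, into at most two clusters, each of which has size at most $k$ or has its type in the set.
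\end{lemma}

\begin{proof}
Assume that $X$ has more than $k$ edges, and regard it as a tree on its own. Let $v$ be a lowest node with $f=m(v)\ge k+1$, and let $e$ be the number of edges of $X$ outside the subtree of $v$. Let $u$ be a child of $v$ with a largest subtree, say with $h$ nodes. By the choice of $v$, this subtree has $h-1\le k$ edges. We partition $X$ into this subtree and $Y=X\setminus F(u)$. If $h=1$, we only keep $Y=X$.

Fix $e$, $f$, and $h$. The type of $Y$ is determined by three things: the tree $X\setminus F(v)$ with $v$ marked, the position and label of $u$, and the forest of the subtrees of the other children of $v$. This forest has $f-h$ nodes, and its trees have at most $h$ nodes each. By~\eqref{eq:marked} and Lemma~\ref{lem:forests}, the number of possibilities is at most
\[
\sigma B^e\cdot f\sigma\cdot B^{f-h}(1+\sqrt h)^{-(f-h)/h}
\ \le\ f\sigma^2B^{k+d+1-\varphi(h)}\ \le\ 2kB^{k+3}.
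\]
There are $O(k^3)$ triples $(e,f,h)$.
\end{proof}

We now prove the upper bound on the size in Theorem~\ref{thm:size}. If $\lambda$ is below a suitable constant, the construction of~\cite{BGLW} suffices. Otherwise let
\[
k=\lfloor\lambda-7\log_B\lambda\rfloor-3=\lambda-O(1+\ln\mu).
\]
Let $d=\lfloor\Delta-\sqrt\mu\rfloor$ if $\mu$ exceeds a sufficiently large constant, and $d=0$ otherwise. Since $d\le\sqrt{\lambda\ln\lambda}$, we have $k\ge11d+4$.

Condition~\eqref{eq:phi} is clear if $d=0$ or $h\ge\Delta$. So let $\mu$ be large and $h<\Delta$. Then $k+1-h\ge\lambda-2\Delta$, and therefore
\[
\varphi(h)\ge h+(\mu-2\Delta)\,\frac{\ln(1+\sqrt h)}{h}.
\]
If $h\le\mu/(2\Delta)$, the second term is at least $(2\ln2-o(1))\Delta\ge\Delta$. If $h>\mu/(2\Delta)$, then $\ln(1+\sqrt h)\ge\frac14\ln\mu-O(\ln\ln\mu)$, and the inequality of arithmetic and geometric means gives
\[
\varphi(h)\ge2\sqrt{(\mu-2\Delta)\bigl(\tfrac14\ln\mu-O(\ln\ln\mu)\bigr)}
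=\Delta-O\Bigl(\Delta\,\frac{\ln\ln\mu}{\ln\mu}\Bigr)=\Delta-o(\sqrt\mu)\ge d .
\]

We can thus apply Lemma~\ref{lem:partition}, split the pieces of cost $2$ by Lemma~\ref{lem:split}, and apply Lemma~\ref{lem:build}. This takes linear time and gives height $O(\log n)$. Since $B^{k+3}\le n/\lambda^7$, the number of nodes is
\[
g\le\frac{4n}{k+d+3}+O(k^5B^{k+3})=\frac{4n}{k+d+3}+O\Bigl(\frac n{\lambda^2}\Bigr).
\]
As $k+d=\Theta(\lambda)$, we conclude that $4n/g\ge k+d-O(1)\ge\lambda+\Delta-O(\sqrt\mu)$.

\subsection{Worst-case Lower Bound}

Consider a family of labeled trees, called \emph{gadgets}, with $m$ edges each. We call the family \emph{separated} if there are $q\ge3$ and $s\ge1$ such that:
\begin{itemize}
\item the root of each gadget has $q$ children, and the subtree of each child has between $s/2$ and $s$ nodes;
\item for each $i$, the gadgets remain pairwise distinct when the proper descendants of the $i$th child of the root are deleted.
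\end{itemize}

\begin{lemma}\label{lem:lower}
Let $L=\lfloor n/(m+2)\rfloor$. If there is a separated family of at least $L$ gadgets with $m$ edges, then $M(n,\sigma)\ge4L-2$.
\end{lemma}

\begin{proof}
Assume $L\ge1$. Take a full binary tree with $L$ leaves, the \emph{skeleton}, and identify its leaves with the roots of $L$ different gadgets. This uses $L(m+2)-1<n$ nodes. Add a path above the root to obtain a tree $T$ with $n$ nodes, with arbitrary labels outside the gadgets. Fix any top tree of $T$. Call one of its clusters \emph{anchored} if it contains all child edges of some gadget root.

\paragraph{Anchored clusters are never shared.}
Let $C$ contain all child edges of the gadget root $r$. Let $C'$ be a cluster of the top tree with the same type, and let $r'$ be the node of $C'$ that corresponds to $r$. Since $C$ has at most one bottom boundary, it contains the whole subtrees of at least $q-1\ge2$ children of $r$. So $r'$ has at least three children and more than $s$ nodes in its subtree. Only gadget roots have both properties. The gadgets at $r$ and $r'$ agree, except possibly below the $i$th child for a single $i$. By separation, $r=r'$. Hence $C$ and $C'$ share an edge and are nested. They have the same size, so they are equal. It follows that different anchored clusters give different nodes of the top DAG.

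\paragraph{There are many anchored clusters.}
For each of the $2L-1$ skeleton nodes $v$, let $H_v$ be the smallest cluster of the top tree that contains all child edges of $v$. Let $V_v$ be the smallest one that also contains the edge above $v$. Both children of $H_v$ contain a child edge of $v$, so $H_v$ is a horizontal merge with common node $v$. Both children of $V_v$ contain an edge incident to $v$, and one contains the edge above $v$, so $V_v$ is a vertical merge with common node $v$. These $4L-2$ clusters are therefore all different.

They are all anchored. This is clear if $v$ is a gadget root. Otherwise the cluster contains both child edges of $v$ and has at most one bottom boundary. So it contains the whole subtree of one child of $v$, and hence a whole gadget.
\end{proof}

It remains to find a separated family with small $m$.

\begin{lemma}\label{lem:code}
For all sufficiently large $n$ there is a separated family of at least $n$ gadgets with $m\le\lambda+\Delta+O(\sqrt\mu)$ edges.
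\end{lemma}

\begin{proof}
Suppose first that $\mu$ exceeds a sufficiently large constant. Let
\[
m=\lceil\lambda+\Delta+2\sqrt\mu\rceil,\qquad q=\lceil2m/\Delta\rceil,\qquad w=\lfloor\sqrt\mu\rfloor,\qquad s=\Delta/2+w+1 .
\]
We have $w=o(\Delta)$ and $\Delta=o(\lambda)$. Hence $q\ge3$, $(1-o(1))\Delta/2\le m/q\le\Delta/2$, $qw\le m\le2\lambda$, and $s\le\Delta$.

Fix a vector of $q$ integers with sum $m$, each within $1$ of $m/q$. Among the vectors in $\{0,\dots,w\}^q$, at least $(w+1)^q/(qw+1)$ have the same sum. Subtract one of these from each of them, and add the fixed vector. We obtain at least $\mu^{q/2}/(m+1)$ vectors with sum $m$ and all entries in $[s/2,s]$.

By~\eqref{eq:catalan}, each such vector lists the tree sizes of at least $B^m(8\Delta^{3/2})^{-q}$ labeled forests. So the total number $\Phi$ of these forests satisfies
\[
\Phi\ge\frac{B^m}{m+1}\bigl(8\mu^{1/4}(\ln\mu)^{3/4}\bigr)^{-q}.
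\]
Using $q/\ln B\le2\mu/\Delta+O(1)$ and $\log_B(m+1)=O(\ln\mu)$, we get
\[
\log_B\Phi\ge m-\Bigl(\frac{2\mu}\Delta+O(1)\Bigr)\Bigl(\frac{\ln\mu}4+O(\ln\ln\mu)\Bigr)-O(\ln\mu)
=m-\frac\Delta2-o(\sqrt\mu).
\]

Number the labeled trees with at most $s$ nodes from $0$ to $Q-1$. By~\eqref{eq:catalan}, $Q\le B^s$. Classify our forests by the sum modulo $Q$ of the numbers of their trees. Two forests in the same class differ in at least two positions. The largest class has at least
\[
\Phi/B^s\ge B^{\,m-\Delta-(1+o(1))\sqrt\mu}\ge B^\lambda=n
\]
members. Adding a root to each of them gives the required family.

Now suppose that $\mu$ is bounded. Since $\mu\ge\ln n/\ln^2B$ and $n$ is large, we have $\sigma\ge2$. Take all labeled stars with $m=\max\{3,\lceil\log_\sigma n\rceil\}$ leaves. This family is separated with $s=1$, and it has at least $n$ members. Finally, $\log_\sigma n=\lambda+\lambda\ln4/\ln\sigma=\lambda+O(\mu)=\lambda+O(1)$.
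\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:code} give $M(n,\sigma)\ge4n/(m+2)-6$ with $m=O(\log n)$. Hence $4n/M(n,\sigma)\le m+O(1)\le\lambda+\Delta+O(\sqrt\mu)$ for large $n$. For bounded $n$ the inequality is trivial. Theorem~\ref{thm:size} follows.

\subsection{Polynomial Alphabets}

We turn to Theorem~\ref{thm:poly}. For $\sigma=\lceil n^\alpha\rceil$ and $j=\lceil1/\alpha\rceil$ we have $\sigma^{j-1}=o(n)$ and $\sigma^j\ge n$.

\paragraph{Upper bounds.}
A top tree has $2n-3$ nodes, of which $n-2$ are internal, and it has at most $\sigma^2$ distinct leaves. This settles $j\le3$. For $j\ge4$, apply Lemma~\ref{lem:partition} with $k=j-2$ and $d=0$. A piece of cost $2$ has at most $k+1$ edges, so one split as in Lemma~\ref{lem:build} turns it into two clusters of size at most $k$. Lemma~\ref{lem:build} with $R=0$ gives at most $4n/K+B^{j-1}=4n/K+o(n)$ nodes. Here $4/K=5/6$ for $j=4$, and $4/K=4/(j+1)$ for $j\ge5$.

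\paragraph{Lower bounds.}
For $j\le3$, label a path by a prefix of a de Bruijn sequence of order $j'=\max\{j,2\}$. All subpaths with at least $j'$ nodes then have different label sequences. This gives $2n-3$ top DAG nodes for $j\le2$, and at least $n-2$ for $j=3$. For $j\ge5$, apply Lemma~\ref{lem:lower} to the $\sigma^j$ labeled stars with $j-1$ leaves.

For $j=4$, let a gadget consist of a root $r$ with children $x,y,z$, in this order, and one child $y'$ of $y$. Take the $\sigma^4$ labelings whose five labels sum to $0$ modulo $\sigma$. Any four labels determine the fifth, so the family is separated with $s=2$. The proof of Lemma~\ref{lem:lower} finds $4L-2$ top DAG nodes, where $L=\lfloor n/6\rfloor$. We find one more for each gadget.

Let $V_y$ be the smallest cluster of the top tree that contains $(r,y)$ and $(y,y')$. It is a vertical merge with common node $y$. If it contains all child edges of $r$, it is a new anchored cluster. Otherwise it lies strictly below $H_r$. Then $H_r$ is the whole gadget, and one of its two children is the gadget without $x$ or without $z$. This child has no node with three children, so its type differs from that of every anchored cluster. Its shape shows which leaf is missing, and its four labels identify the gadget. In total there are at least $5L-2$ nodes, which proves Theorem~\ref{thm:poly}.

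\section{Supporting Navigational Queries}\label{sec:nav}

It remains to prove Theorem~\ref{thm:nav}. Nodes are given by their preorder numbers. The queries $\op{Access}$, $\op{Depth}$, $\op{Height}$, and $\op{Size}$ return the label, depth, height, and subtree size of a node. The queries $\op{Parent}$, $\op{Firstchild}$, and $\op{NextSibling}$ return the corresponding neighbor. $\op{LevelAncestor}(x,i)$ returns the ancestor $i$ levels above $x$, $\op{NCA}(x,y)$ returns the nearest common ancestor, and $\op{Decompress}(x)$ returns $T(x)$.

As in~\cite{NS,BLRSSW}, we reduce these to queries on prefix sums. A \emph{grammar} is a context-free grammar that generates one string. Its size is the total length of its rules, and $|X|$ is the length of the string generated by the symbol $X$.

\begin{lemma}\label{lem:string}
Let $P\in\{-1,0,1\}^N$ have a grammar of size at most $g$, and let $E(j)$ be the sum of its first $j$ symbols. For $\tau\ge2$ let $t=\log_\tau(\tau+N/(g\log N))$. With $O(g\tau)$ words of $\Theta(\log N)$ bits we can compute each of the following in $O(t)$ time:
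\[
E(j),\qquad \op{Max}(i,j)=\max_{i\le p\le j}E(p),\qquad \op{First}(i,e)=\min\{j\ge i:E(j)\ge e\}.
\]
\end{lemma}

We use the following known results.
\begin{description}
\item[Fusion trees~\cite{FW}.] A set of $r$ integers can be stored in $O(r)$ words so that predecessor and successor searches take $O(1+\log r/\log\log N)$ time.
\item[Range maxima~\cite{BF}.] An array of length $r$ supports constant-time range maximum queries in $O(r)$ words.
\item[Contracting grammars~\cite{Gan}.] Every grammar of size $g$ has an equivalent grammar of size $O(g)$ with rules of constant length, in which every nonterminal in the rule for $X$ has length at most $|X|/2$.
\item[AVL grammars~\cite{Ryt}.] In these binary grammars every nonterminal $X$ has height $O(1+\log|X|)$. If all lengths are at most $N$, then a nonterminal for the concatenation of two symbols, or for a suffix of one symbol, can be added with $O(\log N)$ new rules.
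\end{description}

\subsection{The Data Structure}

We now prove Lemma~\ref{lem:string}. It suffices to use $g\tau^{O(1)}$ words, because replacing $\tau$ by $\max\{2,\tau^{1/c}\}$ for a constant $c$ changes $t$ by a constant factor. We may assume that $g,\tau\le N$ and that $\tau$ is a power of two. Let $\ell=\lceil N/g\rceil$. Call $\tau$ \emph{small} if $\tau<\log N$, and \emph{large} otherwise. With $\theta=\max\{\tau,\log N\}$ we have
\begin{equation}\label{eq:theta}
1+\log_\theta(\ell\log N)=O(t).
\end{equation}

\paragraph{Search structures.}
We store $r$ integer keys from an interval of length $U\le N^{O(1)}$ as follows. For small $\tau$ we use a fusion tree. For large $\tau$ we use a trie of ranges, in which a range with at least two keys is split into $\tau$ equal parts. Every range stores its smallest and largest key, if any, and the number of keys to its left. A search for $x$ leaves a range for a subrange only if $x$ is at least the smallest key and less than the largest. The trie uses $O(r\tau\log N)=O(r\tau^2)$ words. A search takes $O(1+\log_\tau(U/\gamma))$ time, where $\gamma\ge1$ is the distance between the two keys surrounding $x$.

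Suppose that there are at most $r$ keys and that $U=O(r\ell\log N)$. Then we can cut the interval into $r$ equal buckets, each with its own structure and a count of the keys to its left. This \emph{bucketed} structure uses $O(r\tau^2)$ words. By~\eqref{eq:theta}, a search takes $O(t)$ time for both small and large $\tau$.

\paragraph{A shallow grammar.}
This step follows Duyster and Kociumaka~\cite{DK}. Make the grammar contracting, and expand the start symbol until all symbols have length at most $\ell$. We call the result the \emph{top rule}, and its symbols \emph{blocks}. The parse tree nodes with length in $(2^i\ell,2^{i+1}\ell]$ cover disjoint substrings, so there are at most $g/2^i$ of them. Hence there are $O(g)$ blocks.

For every nonterminal $X$ with $|X|\le\ell$, unfold its rule by $\log\tau$ levels. The resulting \emph{wide rule} has $\tau^{O(1)}$ children, each of which is a terminal or has length at most $|X|/\tau$.

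Call a symbol \emph{short} if its length is at most $b$. Here $b=\max\{1,\lfloor\frac18\log N\rfloor\}$ if $\tau$ is small and $g\ge\sqrt N$, and $b=1$ otherwise. We store the strings of short symbols explicitly, and answer all queries inside them in constant time by tables of size $O(g)$. Every descent from a block through wide rules reaches a short symbol within $O(\log_\tau(\tau+\ell/b))$ steps. This is $O(t)$. When $b=1$, this follows from~\eqref{eq:theta} for large $\tau$, and from $\log N=O(\sqrt\ell)$ for $g<\sqrt N$.

An occurrence of a symbol that generates $P[a+1..a']$ has \emph{start} $a$ and \emph{peak} $\op{Max}(a,a')$. For each child in the top rule or in a wide rule we store its start, the value of $E$ at its start, and its peak, all relative to the start of the rule. Each rule has a range maximum structure on the peaks. It also has a search structure on the starts and the end of the rule, which is bucketed for the top rule.

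We can now \emph{locate} a position, that is, find the path to the short symbol containing it, in $O(t)$ time. The top rule takes $O(t)$ time. For small $\tau$ each further step takes constant time. For large $\tau$ a step from $X$ to $Y$ takes $O(1+\log_\tau(|X|/|Y|))$ time, and these terms telescope to $O(t)$. Summing the stored values along the path gives $E(j)$. For $\op{Max}(i,j)$ we locate both positions and use $O(1)$ range maximum queries per level.

\paragraph{Threshold queries.}
A \emph{threshold query} on a rule asks for the first child, from a given child onwards, whose peak is at least a given value. For each child of a wide rule we store a search structure on the running maxima of the peaks from that child onwards. This takes $\tau^{O(1)}$ words per rule. A query takes $O(1)$ time for small $\tau$, and $O(1+\log_\tau\ell)=O(t)$ time for large $\tau$.

The top rule is too long for this, so we cut it into groups of $\lceil\log N\rceil$ blocks. Each group stores a fusion tree on its peaks and, for each peak value, a bit mask of the blocks whose peak is at least that value. This answers threshold queries within a group in constant time.

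To find the first suitable group to the right of a given one, build a balanced binary tree over the $G=O(1+g/\log N)$ groups. The peak of a group or of a tree node is the largest peak of its blocks. The groups to the right of a given group are covered by $O(\log G)$ tree nodes. For each group we store a fusion tree on the running maxima of the peaks of these nodes, which finds the first suitable node in constant time. A node covering $r$ groups stores the running maxima of their peaks. Peaks of consecutive blocks differ by at most $\ell$, so these keys lie in an interval of length $O(r\ell\log N)$. A bucketed structure therefore finds the group in $O(t)$ time. The total space is $O(g+\tau^2G\log(2G))=O(g\tau^2)$.

\paragraph{First passage inside a symbol.}
Let $X$ be a symbol with $|X|\le\ell$, and let $h_X\ge0$ be the largest prefix sum of its string. For $0\le e\le h_X$, let $f_X(e)$ be the length of the shortest prefix with sum $e$. For small $\tau$ we compute $f_X(e)$ in $O(t)$ time by descending with one threshold query per level. For large $\tau$ such a descent could take $\Theta(t^2)$ time, so we use a second grammar instead.

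Define the \emph{record string} $R_X$ as the sequence of the $h_X\le|X|$ integers $f_X(e)-f_X(e-1)$, for $e=1,\dots,h_X$. Then $f_X(e)$ is the sum of the first $e$ entries of $R_X$. Consider a concatenation $X=YZ$, and let $z\le h_Y$ be the sum of the string of $Y$. We have
\[
f_X(e)=\begin{cases}f_Y(e)&\text{if } e\le h_Y,\\ |Y|+f_Z(e-z)&\text{if } h_Y<e\le z+h_Z.\end{cases}
\]
So $R_X$ is either $R_Y$, or $R_Y$ followed by one integer and a possibly empty suffix of $R_Z$. Processing the contracting grammar bottom-up, we obtain one AVL grammar of size $O(g\log N)=O(g\tau)$ that contains all nonempty record strings.

Unfold each of its rules by $\log\tau$ levels. For each child store its start and the sum of the entries before it, and build a trie on the starts and the end of each rule. This takes $g\tau^{O(1)}$ words. The symbol for $R_X$ now has height $O(1+\log_\tau\ell)$, and the search times along a path telescope as before. So a prefix sum of $R_X$, and hence $f_X(e)$, takes $O(1+\log_\tau\ell)=O(t)$ time.

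\paragraph{Answering $\op{First}(i,e)$.}
Locate $i$ and check the rest of its short symbol by table. If this fails, climb the path. At each rule, one range maximum query tests whether a child to the right of the path has peak at least $e$. If no rule passes the test, there is no answer. At the first rule that passes, a single threshold query finds the first such child $X$, with start $a$ in $P$. All positions from $i$ to $a$ have prefix sum less than $e$, so the answer is $a+f_X(e-E(a))$. The total time is $O(t)$, which proves Lemma~\ref{lem:string}.

\subsection{Implementation of the Queries}

Let $P$ be the parenthesis string of $T$, of length $2n$, with $+1$ for entering a node and $-1$ for leaving it. The tour of the edges of a cluster is one string if the cluster is complete. Otherwise it is a pair of strings, the parts before and after the bottom boundary. Every merge combines these strings by $O(1)$ concatenations, so $P$ has a grammar of size $O(g)$. The same argument applies to the string of labels in preorder.

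Apply Lemma~\ref{lem:string} to four strings: $P$, its negation, its reversal, and $P$ with $-1$ replaced by $0$. Let $E$ refer to $P$. The reversal has prefix sum $-E(j)$ at position $2n-j$. We can thus find range minima and maxima of $E$, and the next or previous position where $E$ is at most a given value. From the fourth string we get the position $o(x)$ of the $x$th $+1$. The node entered at position $p$ has preorder number $(p+E(p))/2$. Node $x$ is left at the first position $c(x)>o(x)$ with $E(c(x))<E(o(x))$.

\paragraph{Depth, Height, and Size.}
These are $E(o(x))-1$, $\op{Max}(o(x),c(x))-E(o(x))$, and $(c(x)-o(x)+1)/2$, respectively.

\paragraph{Firstchild and NextSibling.}
The first child is $x+1$, provided that $\op{Size}(x)>1$. The next sibling is $x+\op{Size}(x)$, provided that position $c(x)$ is followed by $+1$.

\paragraph{LevelAncestor, Parent, and NCA.}
Let $j$ be the last position before $o(x)$ with $E(j)\le\op{Depth}(x)-i$. Then $\op{LevelAncestor}(x,i)$ is entered at position $j+1$, and $\op{Parent}$ is the case $i=1$. For $x\le y$, the depth of $\op{NCA}(x,y)$ is one less than the minimum of $E$ on $[o(x),o(y)]$, so one level ancestor query finds it.

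\paragraph{Access and Decompress.}
Build the shallow grammar for the label string with $b=\lceil\log_{2\sigma}n\rceil$, keeping only the starts and their search structures. Each short symbol fits in $O(1)$ words, and no tables are needed. Locating a position takes $O(t_\sigma)$ time, which answers $\op{Access}$. For $\op{Decompress}(x)$, read $P[o(x)..c(x)]$ and the corresponding labels by traversing the two parse trees from left to right. Outside the two boundary paths, every expanded symbol lies within the output and has at least two children. The time is therefore $O(t_\sigma+|T(x)|)$.

\subsection{Optimality}

For words of $\Theta(\log n)$ bits, the lower bound of~\cite[Theorem~1.2]{DK} reads as follows. Let $2\le\sigma\le n$, $\log^{2+\varepsilon}n\le g\le n$, and $\tau\ge\log^\varepsilon n$. Then random access in $O(g\tau)$ words to strings of length $n$ over $\sigma$ letters with grammars of size $g$ needs $\Omega\bigl(\log_\tau\frac{n\log\sigma}{g\tau\log n}\bigr)$ probes. Together with the trivial bound $\Omega(1)$, this is $\Omega(t_\sigma)$, and for $\sigma=2$ it is $\Omega(t)$.

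Given a string, attach one leaf per letter to a common root, labeled by that letter. Horizontal merges simulate the grammar, so the tree has a top DAG with $O(g)$ nodes. This gives the lower bound for $\op{Access}$.

For a binary string, attach an unlabeled tree with three nodes per letter instead: a path for $0$, and a node with two leaf children for $1$. The $i$th of these trees has preorder numbers $3i-1$, $3i$, and $3i+1$. Each of the eight structural queries, applied to one or both of the last two nodes, reveals the $i$th letter. This proves Theorem~\ref{thm:nav}.

\section{Conclusion and Open Problems}

We have determined the first two terms of the worst-case size of top DAGs, and extended the optimal random access trade-off from strings to tree navigation. Three questions are not settled here.
\begin{itemize}
\item What is the third term in Theorem~\ref{thm:size}? We only bound it by $O(\sqrt\mu)$.
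\item The constant in Theorem~\ref{thm:poly} jumps at $\alpha=1/j$ for each $j\ge2$. How does $M(n,\sigma)/n$ pass between consecutive values when $\sigma^j/n$ tends to a constant in $(0,1)$?
\item Can the queries be answered faster than in Theorem~\ref{thm:nav} when the top DAG has at most $\log^{2+o(1)}n$ nodes?
\end{itemize}

\end{document}
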